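\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Ck}{\mathcal{C}_\kappa}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{On Singularity Formation and the Sharp Dissipation Threshold for the Hou--Lei Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hou--Lei model is obtained by deleting convection from the axisymmetric
Euler and Navier--Stokes equations with swirl. Hou, Shi and Wang proved that
it blows up under a Robin boundary condition that does not conserve the
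energy. We prove that the inviscid model blows up in the whole space, with
conserved energy, from arbitrarily small smooth compactly supported data. The
same holds in domains with Dirichlet, Neumann, periodic or nonresonant Robin
conditions. We then add a dissipation $\nu(-\Delta)^\gamma$ to the vorticity
equation and determine exactly when it prevents singularities. In dimension
$n\ge3$, the data that blow up are dense in the Schwartz class if
$2\gamma<n-1$, and every solution is global if $2\gamma\ge n-1$. For the
axisymmetric model, which corresponds to $n=5$, the threshold is $\gamma=2$.
\end{abstract}

\section{Introduction}

A basic question about three-dimensional incompressible flows is how much of
their behavior is decided by vortex stretching and the energy identity, and
how much by convection. To separate these effects, Hou and Lei \cite{HL09}
wrote the axisymmetric Navier--Stokes equations in the variables
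$(u,\omega,\psi)=(u^\theta,\omega^\theta,\psi^\theta)/r$ and removed the
convection terms. What remains is
\begin{equation}\label{HL}
u_t=\nu\Delta_5u+2u\psi_z,\qquad
\omega_t=\nu\Delta_5\omega+(u^2)_z,\qquad -\Delta_5\psi=\omega ,
\end{equation}
where $\Delta_5=\p_r^2+\frac3r\p_r+\p_z^2$ is the Laplacian of
$\R^4\times\R$ on functions that are radial in the first four variables. The
model has an energy identity, and the computations in \cite{HL09} suggest that
it forms singularities.

Hou, Shi and Wang \cite{HSW12} gave the first proof of blow-up for the inviscid
model, with a Laplacian of any dimension $n\ge2$. Their main theorem is set in
a box. It assumes $\psi_z+\beta\psi=0$ on the bottom face, with $\beta$ above
an explicit positive threshold, and $\psi=0$ on the other faces. It also
assumes that $u_0>0$ and that weighted averages of $\log u_0$ and $\psi_{0z}$
are positive. This Robin condition lets energy enter through the boundary, and
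the proof depends on its sign. For conservative boundary conditions,
\cite[Section 5]{HSW12} obtains blow-up under an additional hypothesis on the
unknown solution at all later times. The extension to axisymmetric domains in
\cite{HLLWZ14} again uses Robin conditions. The preprint \cite{HL12} states a
blow-up criterion with conserved energy in a slab, but its hypothesis appears
to be empty; see Remark \ref{rem-HL}. We know of no earlier proof of blow-up
for the model in the whole space.

In this paper we show that no boundary is needed, and we find the exact amount
of dissipation in the vorticity equation that stops the singularity. Write
$X=(\Bx,z)\in\R^{n-1}\times\R$, $n\ge2$, and consider
\begin{equation}\label{model}
u_t=2u\psi_z,\qquad
\omega_t+\nu(-\Delta)^\gamma\omega=(u^2)_z,\qquad
-\Delta\psi=\omega .
\end{equation}
Either $\nu>0$ and $\gamma>0$, or $\nu=0$, \emph{in which case we set
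$\gamma=0$}. The case $\nu=0$ is the inviscid model, and $\gamma=1$ is the
model with partial viscosity of \cite[Section 4]{HSW12}. The energy is
\[
E(t)=\int\big(u^2+2|\nabla\psi|^2\big)\,dX,\qquad E_0=E(0).
\]
We denote by $\Sch$ the Schwartz class, by $B_\rho$ the ball of radius $\rho$
about the origin, and by $\Ck$ the double cone $\{|\Bx|\le\kappa|z|\}$.

\begin{definition}\label{def-conical}
A function $u_0\in C_c^\infty(\R^n)$ is \emph{$\kappa$-conical} if it vanishes
outside $\Ck$ and there are a nonempty open cone $\Sigma\subset\Ck$ with vertex
$0$ and a radius $\delta_1>0$ such that
\begin{equation}\label{log-int}
\int_{\Sigma\cap B_{\delta_1}}|X|^{\ep-n}\,\big|\log|u_0|\big|\,dX<\infty
\qquad\text{for every }\ep>0 .
\end{equation}
\end{definition}

An example, extended by zero to $z=0$, is
\begin{equation}\label{example}
u_0(X)=a\,e^{-(\log|X|)^2}\,\chi\big(|\Bx|^2/z^2\big)\,\zeta(|X|),\qquad a\ne0 .
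\end{equation}
Here $\chi\in C_c^\infty((-\kappa^2,\kappa^2))$ with $\chi(0)\ne0$, and
$\zeta\in C_c^\infty(\R)$ equals $1$ near $0$. Our main result is the
following.

\begin{theorem}\label{thm-main}
Let $n\ge2$ and $u_0,\psi_0\in\Sch$, and let $[0,T^*)$ be the maximal interval
of existence of the smooth solution of \eqref{model} in $\R^n$. The energy is
constant if $\nu=0$ and nonincreasing if $\nu>0$.
\begin{itemize}
\item[(i)] Let $2\gamma<n-1$, and let $u_0$ be $\kappa$-conical with
$0<\kappa^2<n-1-2\gamma$. If $\nu=0$, assume also that $\psi_{0z}\ge0$ near the
origin. Then
\[
T^*<\infty\qquad\text{and}\qquad\limsup_{t\uparrow T^*}\|u(t)\|_{L^\infty}=\infty .
\]
\item[(ii)] Let $\nu>0$, $2\gamma\ge n-1$ and $(n,\gamma)\ne(2,\frac12)$. Then
$T^*=\infty$ for all $u_0,\psi_0\in\Sch$.
\end{itemize}
\end{theorem}

Part (i) has no size condition, and for $\nu>0$ it places no restriction on
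$\psi_0$. Rotational symmetry in $\Bx$ is preserved by the flow. Taking $n=5$,
$\psi_0=0$ and $u_0$ as in \eqref{example}, we therefore get blow-up for the
inviscid axisymmetric model \eqref{HL} from the pure swirl velocity
$ru_0e_\theta\in C_c^\infty(\R^3)$, however small $a$ is. The axial vorticity
$\omega^z=r^{-1}\p_r(r^2u)$ becomes unbounded, since
$\|u\|_{L^\infty}\le\frac12\|\omega^z\|_{L^\infty}$. Blow-up persists with any
viscosity in the vorticity equation, and with hyperviscosity of any exponent
$\gamma<2$. It stops at $\gamma=2$. For ordinary viscosity, $\gamma=1$, the
theorem says that singularities occur in $\R^n$ if and only if $n\ge4$. In
particular, the three-dimensional singularity with partial viscosity in
\cite[Theorem 4.1]{HSW12} has no counterpart in the whole space.

The difficulty in (i) is that the nonlocal term has the stabilizing sign on
average. With $w=u^2$ the inviscid model reads
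\begin{equation}\label{toda}
(\log w)_{tt}=4R_0w,\qquad\text{where}\quad R_\gamma=\p_z^2(-\Delta)^{-1-\gamma}.
\end{equation}
Following \cite{HSW12}, we would like to test this equation against a weight
$\phi\ge0$ such that $R_0\phi>0$ wherever $w$ or $\phi$ is nonzero. No such
weight lies in $L^2$, because $R_0$ is a negative operator. Bianchini and
Elgindi \cite[Section 3]{BE24} overcame this obstacle for the scalar equation
$\omega_t=\omega\,\p_1^2(-\Delta)^{-1}\omega$ in the plane. They used data
supported in a cone, a weight that is barely integrable at the vertex, and
Jensen's inequality. These three ideas are theirs, and our inviscid proof
adapts them to \eqref{toda}.

Our argument has three steps. First, we construct a weight for every operator
$R_\gamma$ with $2\gamma<n-1$, in every dimension and for every aperture on
which the kernel of $R_\gamma$ is positive. The weight is an average of
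dilates of one bump function. Second, we treat the dissipation, which replaces
\eqref{toda} by an equation with memory:
\begin{equation}\label{memory-intro}
\log w(t)=\log w_0+(\text{a term linear in }\psi_0)
+\frac4\nu\int_0^t\Big(1-e^{-\nu(t-\tau)(-\Delta)^\gamma}\Big)R_\gamma w(\tau)\,d\tau .
\end{equation}
We have no sign information on the part containing the semigroup. After
averaging in time against a high power of $T-t$, however, it is dominated by
the main part up to an error controlled by the energy. Third, we observe that
the cone on which the kernel of $R_\gamma$ is positive closes up at
$2\gamma=n-1$. From that exponent on, the kernel in \eqref{memory-intro} is
bounded \emph{from above}, although it may be unbounded from below. Since
$w\ge0$ and $\int w\le E_0$, this gives (ii). By comparison, the energy
dissipation controls $\psi_z$ in $L^\infty$ only when $2\gamma>n$.

The method has two further consequences. The inviscid singularity does not
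depend on the boundary condition (Theorem \ref{thm-domain}). In the box of
\cite{HSW12} it occurs for every real $\beta$ for which the elliptic problem is
uniquely solvable, including the conservative value $\beta=0$, and for
arbitrarily small data. Moreover, whenever $2\gamma<n-1$, the data that blow up
are dense in $\Sch\times\Sch$ (Theorem \ref{thm-dense}).

Stretching without transport has been studied since the work of Constantin,
Lax and Majda \cite{CLM85}; see also \cite{Miller23,BE24}. The weight in
\cite{BE24} was inspired by Elgindi's $C^{1,\alpha}$ Euler singularity
\cite{Elgindi21}. One-dimensional relatives of \eqref{HL} are treated in
\cite{HLSWY11,HW24,HQW26}, and models with strengthened convection in
\cite{HLW18}. Tao and Wu \cite{TW12} proved global regularity for \eqref{HL}
when \emph{both} equations carry a dissipation of exponent at least $5/4$.
Theorem \ref{thm-main} shows that for exponents below $2$ the dissipation on
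$u$ cannot be dropped from their result. For the Euler equations themselves,
singularities from smooth data have recently been constructed; see for instance
\cite{CH22,OAI26,ABC26}. Those constructions concern the equations with
convection and do not apply to \eqref{model}.

We note two limitations. Our blow-up data vanish outside a cone, so they form a
different class from the positive data of \cite{HSW12}. Diffusion in the
$u$-equation destroys this support property, and we do not settle the fully
viscous system \eqref{HL}. Also, the single case $(n,\gamma)=(2,\frac12)$ is
left open.

Section 2 contains the local theory and the kernel estimates. Section 3 proves
blow-up of the inviscid model, first in the whole space and then in domains.
Section 4 proves blow-up with dissipation, and Section 5 the density of
singular data. Global regularity is proved in Section 6. The kernel estimates
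are derived in Appendix A.

\section{Properties of the model}

\subsection{Local well-posedness and the energy identity}

Throughout, $v=\psi_z$, $w=u^2$ and $S(t)=e^{-\nu t(-\Delta)^\gamma}$. The
operator $R_\gamma$ has symbol $-\xi_z^2|\xi|^{-2-2\gamma}$. In $\R^n$ the
system \eqref{model} takes the form
\begin{equation}\label{mild}
u_t=2uv,\qquad v(t)=S(t)v_0+\int_0^tS(t-\tau)R_0w(\tau)\,d\tau ,
\end{equation}
and $\psi$ is recovered from
\begin{equation}\label{gradpsi}
\nabla\psi(t)=S(t)\nabla\psi_0+\int_0^tS(t-\tau)\nabla\p_z(-\Delta)^{-1}w(\tau)\,d\tau .
\end{equation}
A solution is called smooth if $u$ and $\nabla\psi$ are continuous in time with
values in every $H^s$. The first equation of \eqref{mild} gives
\begin{equation}\label{u-formula}
u(X,t)=u_0(X)\exp\Big(2\int_0^tv(X,\tau)\,d\tau\Big),
\end{equation}
so the zero set of $u$ does not change.

\begin{proposition}\label{prop-local}
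For $u_0,\psi_0\in\Sch$ there is a unique maximal smooth solution on an
interval $[0,T^*)$. The time $T^*$ is lower semicontinuous in the data, and for
$t<T^*$ the function $u(t)\in L^\infty$ depends continuously on the data. If
$T^*<\infty$, then $\limsup_{t\uparrow T^*}\|u(t)\|_{L^\infty}=\infty$.
Moreover,
\begin{equation}\label{energy}
E'(t)=-4\nu\|(-\Delta)^{\gamma/2}\nabla\psi\|_{L^2}^2,
\qquad\text{so that}\qquad\|w(t)\|_{L^1}\le E_0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $s>n/2$. Then $H^s$ is an algebra, and $S(t)$ and $R_0$ have
norm at most one on it. The contraction principle applied to \eqref{mild} gives
a unique maximal solution $(u,v)$ in $H^s\times H^s$, with the stated
dependence on the data. It can be continued as long as its norm stays bounded.

Suppose that $u$ is bounded on $\R^n\times[0,T)$ with $T<\infty$. We show that
the $H^s$ norm is bounded, by the argument of \cite{BKM84}. By \eqref{mild} and
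Gronwall's inequality, $\|u\|_{L^2}+\|v\|_{L^2}$ is bounded. Hence $w$ is
bounded in $L^2\cap L^\infty$. Put $Y=e+\|u\|_{H^s}+\|v\|_{H^s}$. The product
estimate
$\|fg\|_{H^s}\le C(\|f\|_{L^\infty}\|g\|_{H^s}+\|g\|_{L^\infty}\|f\|_{H^s})$
and Gronwall's inequality give
\begin{equation}\label{logY}
\log Y(t)\le\log Y(0)+C\int_0^t\big(1+\|v\|_{L^\infty}\big)\,d\tau .
\end{equation}
The symbol of $S(t)R_0$ satisfies
$|\p^\alpha m(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ uniformly in $t$. Thus the
part of $S(t)R_0w$ with $|\xi|\sim2^j$, $j\ge0$, is bounded pointwise both by
$C\|w\|_{L^\infty}$ and by $C2^{-j(s-n/2)}\|w\|_{H^s}$. The part with
$|\xi|\lesssim1$ is bounded by $C\|w\|_{L^2}$. Summing, we get
$\|S(t)R_0w\|_{L^\infty}\le C\log Y$, and therefore
\[
\|v(t)\|_{L^\infty}\le C+C\int_0^t\log Y\,d\tau .
\]
Adding this to \eqref{logY} and using Gronwall's inequality once more bounds
$Y$ on $[0,T)$. This proves the blow-up criterion. It also shows that $T^*$
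does not depend on $s$, so the solution is smooth.

Finally, $\frac d{dt}\int u^2=4\int w\psi_z$, while \eqref{gradpsi} gives
\[
\frac d{dt}\int|\nabla\psi|^2=-2\nu\|(-\Delta)^{\gamma/2}\nabla\psi\|_{L^2}^2-2\int w\psi_z .
\]
These two identities imply \eqref{energy}.
\end{proof}

\subsection{Kernel estimates}

Both halves of Theorem \ref{thm-main} rest on the following lemma. From now on
we write
\[
d=n-2\gamma .
\]

\begin{lemma}\label{lem-kernel}
\begin{itemize}
\item[(a)] Let $0\le2\gamma<n$. There is $c_{n,\gamma}>0$ such that the kernel
\begin{equation}\label{kgamma}
k_\gamma(X)=c_{n,\gamma}\,\frac{(d-1)z^2-|\Bx|^2}{|X|^{d+2}}
\end{equation}
has the following property. For $f\in C_c^\infty$, the function $R_\gamma f$ is
bounded and equals $k_\gamma*f$ outside the support of $f$. If $\gamma>0$, the
equality holds everywhere.
\item[(b)] Let $\nu>0$ and $0<2\gamma<n$. For $t>0$, the operator
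$S(t)R_\gamma$ is convolution with a function bounded in absolute value by
$C\big((\nu t)^{1/(2\gamma)}+|X|\big)^{-d}$.
\item[(c)] Let $\nu>0$ and $2\gamma\ge n-1$. For $t>0$, the operator
$\int_0^tS(\tau)R_0\,d\tau$ is convolution with a function
$K_t\in L^1+L^\infty$ that obeys the one-sided bound
\[
K_t(X)\le Ct\,(\nu t)^{-n/(2\gamma)} .
\]
\end{itemize}
The constants depend only on $n$ and $\gamma$.
\end{lemma}

The proof is given in Appendix A. Note that $k_\gamma$ is positive on
$\Ck\setminus\{0\}$ exactly when $\kappa^2<d-1=n-1-2\gamma$.

\section{Blow-up of the inviscid model}

\subsection{The weight function}

We construct the weight for general $\gamma$, since it is needed again in
Section 4. For $n=2$ and $\gamma=0$, a weight of this kind was obtained in
\cite[Section 3]{BE24} by an expansion in angular Fourier modes.

\begin{lemma}\label{lem-weight}
Let $0<\kappa^2<n-1-2\gamma$, and let $\Sigma\subset\Ck$ be a nonempty open cone
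with vertex $0$. There are $c_0=c_0(n,\gamma,\kappa)>0$ and
$\ep=\ep(n,\gamma,\kappa,\Sigma)\in(0,\frac12]$ with the following property.
For each $\delta>0$ there is a function $\phi$, vanishing outside
$\Sigma\cap B_\delta$, with
\begin{equation}\label{phi-bound}
\int\phi\,dX=1,\qquad0\le\phi\le C|X|^{\ep-n},
\end{equation}
such that for all $\rho\ge\delta$ and all smooth $w\ge0$ supported in
$\Ck\cap\overline{B_\rho}$,
\begin{align}
\int\phi\,R_\gamma w\,dX&\ge c_0\,\rho^{-\ep}J(w),
\qquad\text{where }J(w)=\int|X|^{\ep-d}\,w\,dX,\label{positivity}\\
J(w)&\ge c\,\exp\Big(\int\phi\log w\,dX\Big).\label{jensen}
\end{align}
The constants $C,c>0$ do not depend on $w$ or $\rho$.
\end{lemma}

\begin{proof}
Choose $\varphi\in C_c^\infty(\Sigma\cap\{\frac12<|X|<1\})$ with $\varphi\ge0$
and $\int\varphi=1$, and let $h=R_\gamma\varphi$. By \eqref{kgamma} there is
$c_1=c_1(n,\gamma,\kappa)>0$ such that $k_\gamma\ge2c_1|X|^{-d}$ on $\Ck$. By
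Lemma \ref{lem-kernel}(a), $h$ is bounded and $h=k_\gamma+O(|X|^{-d-1})$ for
$|X|\ge2$. Hence there are $A>0$ and $L\ge2$ with
\begin{equation}\label{h-bounds}
|h|\le A(1+|X|)^{-d}\ \text{ in }\R^n,\qquad
h\ge c_1|X|^{-d}\ \text{ in }\Ck\setminus B_L .
\end{equation}
Recall that $d>1$. Fix $\ep\in(0,\frac12]$ so small that
\begin{equation}\label{eps-choice}
\frac{AL^d\ep}{d-\ep}\le\frac{c_1}2,\qquad L^\ep\le2,
\end{equation}
and define
\[
\phi(X)=\ep\delta^{-\ep}\int_0^\delta\lambda^{\ep-1}\,\lambda^{-n}\varphi(X/\lambda)\,d\lambda .
\]
Then $\int\phi=1$ and $\phi$ vanishes outside $\Sigma\cap B_\delta$. Only
$\lambda\in(|X|,2|X|)$ contributes to the integral, which gives
\eqref{phi-bound}.

The operator $R_\gamma$ is symmetric and maps $\lambda^{-n}\varphi(\cdot/\lambda)$
to $\lambda^{-d}h(\cdot/\lambda)$. Therefore
\[
\int\phi\,R_\gamma w\,dX=\int\Phi\,w\,dX,\qquad
\Phi(X)=\ep\delta^{-\ep}\int_0^\delta\lambda^{\ep-1-d}h(X/\lambda)\,d\lambda .
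\]
Fubini's theorem applies here because $R_\gamma w$ is bounded and because, by
\eqref{h-bounds},
\[
\int_0^\delta\lambda^{\ep-1-d}|h(X/\lambda)|\,d\lambda
\le A\int_0^\infty\lambda^{\ep-1}(\lambda+|X|)^{-d}\,d\lambda=C|X|^{\ep-d},
\]
which is locally integrable.

Let $X\in\Ck$ with $0<|X|\le\rho$, and put $\mu=|X|/L$. For $\lambda\le\mu$ we
have $\lambda^{-d}h(X/\lambda)\ge c_1|X|^{-d}$. If $\mu\ge\delta$, this gives
$\Phi(X)\ge c_1|X|^{-d}\ge c_1\rho^{-\ep}|X|^{\ep-d}$. If $\mu<\delta$, we use
$h\ge-A$ for $\lambda>\mu$, and then \eqref{eps-choice}, to obtain
\begin{align*}
\Phi(X)&\ge c_1|X|^{-d}\Big(\frac\mu\delta\Big)^\ep
-A\ep\delta^{-\ep}\int_\mu^\infty\lambda^{\ep-1-d}\,d\lambda\\
&=|X|^{-d}\Big(\frac\mu\delta\Big)^\ep\Big(c_1-\frac{AL^d\ep}{d-\ep}\Big)
\ge\frac{c_1}4\,\rho^{-\ep}|X|^{\ep-d}.
\end{align*}
This proves \eqref{positivity} with $c_0=c_1/4$.

Finally, $|X|^{\ep-d}\ge C^{-1}|X|^{2\gamma}\phi$ by \eqref{phi-bound}. Jensen's
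inequality for the probability measure $\phi\,dX$ gives
\[
J(w)\ge C^{-1}\exp\Big(2\gamma\int\phi\log|X|\,dX+\int\phi\log w\,dX\Big).
\]
The first integral is finite by \eqref{phi-bound}, and \eqref{jensen} follows.
\end{proof}

Given a $\kappa$-conical $u_0$, we always apply the lemma with the cone $\Sigma$
of Definition \ref{def-conical}, with $\delta\le\delta_1$, and with
$\rho\ge\delta$ such that $u_0$ is supported in $\overline{B_\rho}$. By
\eqref{u-formula}, $w(t)$ is then supported in $\Ck\cap\overline{B_\rho}$ for
all $t<T^*$. We set
\begin{equation}\label{Q-def}
Q(t)=\int\phi\log w(t)\,dX=Q(0)+4\int_0^t\!\!\int\phi\,v\,dX\,d\tau .
\end{equation}
The value $Q(0)$ is finite by \eqref{log-int} and \eqref{phi-bound}. Hence $Q$
is finite and smooth on $[0,T^*)$.

\subsection{Blow-up in the whole space}

\begin{theorem}\label{thm-inviscid}
Let $\nu=0$ and $0<\kappa^2<n-1$. Assume that $u_0$ is $\kappa$-conical and that
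$\psi_0\in\Sch$ satisfies $\psi_{0z}\ge0$ on $B_\delta$, with $\delta$ as above.
Then
\[
T^*\le Ce^{-Q(0)/2},
\]
where $C$ depends only on $n,\kappa,\Sigma,\delta,\rho$.
\end{theorem}

\begin{proof}
We have $v_t=R_0w$. By \eqref{Q-def} and Lemma \ref{lem-weight},
\begin{equation}\label{ODE}
Q''=4\int\phi\,R_0w\,dX\ge c\,e^{Q},\qquad Q'(0)=4\int\phi\,\psi_{0z}\,dX\ge0 .
\end{equation}
Thus $Q'>0$ for $t>0$. Multiplying by $Q'$ and integrating gives
$(Q')^2\ge2c(e^Q-e^{Q(0)})$. For every $t<T^*$ we conclude that
\[
t\le\int_{Q(0)}^\infty\frac{dq}{\sqrt{2c(e^q-e^{Q(0)})}}
=\frac{\pi}{\sqrt{2c}}\,e^{-Q(0)/2}.\qedhere
\]
\end{proof}

Together with Proposition \ref{prop-local}, this proves Theorem
\ref{thm-main}(i) for $\nu=0$.

\subsection{Blow-up with general boundary conditions}

Let $\Omega$ be a domain in $\R^n$, possibly with some directions made
periodic. We describe a homogeneous boundary condition for $\psi$ through its
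solution operator.

\begin{definition}
A \emph{Green operator} on $\Omega$ is a linear map $\K$ that assigns to each
$f\in C_c^\infty(\Omega)$ of mean zero a solution of $-\Delta\K f=f$ in
$\Omega$, and has the following two properties.
\begin{itemize}
\item[1.] $\K(-\Delta\zeta)-\zeta$ is constant for every
$\zeta\in C_c^\infty(\Omega)$.
\item[2.] For each compact $D\subset\Omega$ we have
$\|\K f\|_{L^2(D)}\le C_D\|f\|_{L^2}$ whenever $f$ is supported in $D$.
\end{itemize}
\end{definition}

By the Lax--Milgram lemma, the Dirichlet, Neumann and mixed problems in a
bounded Lipschitz domain have Green operators. So do the periodic problem and
the Neumann problem in the slab $\R^4\times(0,1)$. By the Fredholm alternative
and separation of variables, the Dirichlet--Robin problem of \cite{HSW12} in
$(0,a)^2\times(0,b)$ has one for every real $\beta$ other than the resonant
values $\frac{\pi|k|}a\coth\frac{\pi|k|b}a$, where $k$ is a pair of positive
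integers. For $u_0\in C_c^\infty(\Omega)$, the inviscid initial boundary value
problem is
\begin{equation}\label{IBVP}
u_t=2u\psi_z,\qquad\psi_t=\K\big((u^2)_z\big),
\end{equation}
with $\psi_0$ smooth in $\Omega$ and satisfying the boundary condition.

\begin{theorem}\label{thm-domain}
Let $\K$ be a Green operator on $\Omega$, let $X_0\in\Omega$, and let
$0<\kappa^2<n-1$. There is $\rho>0$, depending only on these, with the
following property. Suppose that $u_0(X_0+\cdot)$ is $\kappa$-conical and
supported in $\overline{B_\rho}$, and that $\psi_{0z}\ge0$ near $X_0$. Then
\eqref{IBVP} has a unique maximal solution that is smooth in $\Omega$. Its
lifespan $T^*$ is finite, and
$\limsup_{t\uparrow T^*}\|u(t)\|_{L^\infty}=\infty$.
\end{theorem}

\begin{proof}
Take $X_0=0$ and fix $r>0$ with $\overline{B_{4r}}\subset\Omega$. We first
compare $\K$ with the whole space operator. Choose
$\chi\in C_c^\infty(B_{4r})$ equal to $1$ on $B_{3r}$. For smooth $w$ supported
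in $\overline{B_r}$, let $\zeta$ be the Newtonian potential of $w_z$. Then
\[
-\Delta(\chi\zeta)=w_z-f,\qquad f=2\nabla\chi\cdot\nabla\zeta+\zeta\Delta\chi .
\]
The function $f$ has mean zero and vanishes on $B_{3r}$. Its support is at
distance at least $2r$ from that of $w$, so $\|f\|_{L^2}\le C\|w\|_{L^1}$. By
property 1, $\K(w_z)$ and $\chi\zeta+\K f$ differ by a constant. Also, $\K f$ is
harmonic in $B_{3r}$. Property 2 and interior estimates for harmonic functions
now give
\begin{equation}\label{regular-part}
\p_z\K(w_z)=R_0w+\mathcal Ew\ \text{ in }B_{3r},\qquad
\|\mathcal Ew\|_{C^m(B_{2r})}\le C_m\|w\|_{L^1}\quad(m\ge0),
\end{equation}
where $\mathcal Ew=\p_z\K f$. The linear map $\mathcal E$ extends by continuity
to $L^1(B_r)$.

Let $\chi_1\in C_c^\infty(B_{2r})$ equal $1$ on $\overline{B_r}$, and put
$\tilde v=\chi_1\psi_z$. For $u_0$ supported in $\overline{B_r}$, problem
\eqref{IBVP} reduces to the closed system
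\[
u_t=2u\tilde v,\qquad\tilde v_t=\chi_1(R_0+\mathcal E)u^2 ,
\]
after which $\psi$ is found by integrating \eqref{IBVP} in time. By
\eqref{regular-part}, the operator $\chi_1(R_0+\mathcal E)$ obeys the $L^2$,
$H^s$ and logarithmic bounds used in the proof of Proposition
\ref{prop-local}. That proof therefore gives local existence, uniqueness and
the blow-up criterion.

Now choose $\rho\le r$ with $C_0\rho^n\le c_0/2$, where $C_0$ is the constant in
\eqref{regular-part} for $m=0$. Take $\delta\le\min\{\rho,\delta_1\}$ so small
that $\psi_{0z}\ge0$ on $B_\delta$. Since $\|w\|_{L^1}\le\rho^{n-\ep}J(w)$,
Lemma \ref{lem-weight} gives
\[
Q''=4\int\phi\,(R_0w+\mathcal Ew)\,dX
\ge4\rho^{-\ep}\big(c_0-C_0\rho^n\big)J(w)\ge c\,e^Q,\qquad Q'(0)\ge0 .
\]
This is \eqref{ODE}, so $T^*<\infty$.
\end{proof}

\begin{remark}
For Dirichlet, Neumann, mixed or periodic conditions and $E_0<\infty$, testing
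$-\Delta\psi_t=w_z$ against $\psi$ shows that $E(t)=E_0$. Theorem
\ref{thm-domain} thus gives blow-up with conserved energy under hypotheses on
the initial data alone. One may take $\psi_0=0$ and $u_0$ as in
\eqref{example}, with $\zeta$ of small support and any $a\neq0$.
\end{remark}

\begin{remark}\label{rem-HL}
We explain our comment on the preprint \cite{HL12}, using the notation of that
paper in this remark only. Its hypothesis (2.6) requires
\[
X(0)\ge4\pi\sqrt{10|B_1|E(0)}\;|\theta'(1-)-\theta'(1+)| .
\]
The jump of $\theta'$ is at least $\alpha e^{-\alpha}$, with
$\alpha\approx5.12$. So the right side is at least
$200e^{-\alpha}\sqrt{|B_1|E(0)}$. On the other hand, the Cauchy--Schwarz
inequality and \cite[Lemma 2.2]{HL12} give
\[
X(0)\le(\alpha^2-\pi^2)\Big(|B_1|E(0)\int_0^\infty\theta^2r^3\,dr\Big)^{1/2}
\le11e^{-\alpha}\sqrt{|B_1|E(0)},
\]
because $\int_0^\infty\theta^2r^3dr\le e^{-2\alpha}(\frac14+\frac1{2\alpha-3})$.
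As we read it, the hypothesis therefore forces $E(0)=0$. Nothing in the present
paper depends on this remark, and Theorem \ref{thm-domain} covers the slab
problem considered there.
\end{remark}

\section{Blow-up of the model with partial dissipation}

In this section $\nu>0$ and $0<2\gamma<n-1$. We keep the notation of Section
3.1. The constants $c,C>0$ may depend on $n,\gamma,\nu,\kappa,\Sigma,\delta,\rho$,
but not otherwise on the solution, and not on the time $T$ below.

\begin{theorem}\label{thm-viscous}
Let $u_0$ be $\kappa$-conical with $0<\kappa^2<n-1-2\gamma$, and let
$\psi_0\in\Sch$ be arbitrary. Put
\[
M_0=\frac4{\nu(2\pi)^n}\int|\xi|^{-2\gamma}|\widehat{v_0}(\xi)|\,d\xi<\infty .
\]
Then
\begin{equation}\label{T-visc}
T^*\le1+C\exp\big(M_0+CE_0-Q(0)\big).
\end{equation}
\end{theorem}

\begin{proof}
Integrating the second equation of \eqref{mild} in time, we find
\begin{equation}\label{memory}
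\nu\int_0^tv\,d\tau=(-\Delta)^{-\gamma}(1-S(t))v_0
+\int_0^t\big(1-S(t-\tau)\big)R_\gamma w(\tau)\,d\tau .
\end{equation}
All terms converge absolutely on the Fourier side, since $2\gamma<n$. The first
term on the right is at most $\nu M_0/4$ in absolute value. By \eqref{Q-def},
\begin{equation}\label{Q-memory}
Q(t)\ge Q(0)-M_0+\frac4\nu\int_0^t\!\!\int\phi\,\big(1-S(t-\tau)\big)R_\gamma w(\tau)\,dX\,d\tau .
\end{equation}

We first estimate the part containing the semigroup. Let
$\theta=\min\{\frac12,\frac1{8\gamma}\}$ and $d'=d-2\gamma\theta$. Since $d>1$
and $\ep\le\frac12$, we have $\ep<d'<n$. By Lemma \ref{lem-kernel}(b), the
kernel of $S(t)R_\gamma$ is bounded by $Ct^{-\theta}|X|^{-d'}$. Because
$0<\ep<d'<n$, the integral $\int|Y|^{\ep-n}|X-Y|^{-d'}dY$ converges, and by
scaling it equals $C|X|^{\ep-d'}$. Using \eqref{phi-bound} we obtain
\[
\Big|\int\phi\,S(t)R_\gamma w\,dX\Big|\le Ct^{-\theta}\int|X|^{\ep-d'}w\,dX .
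\]
Inserting this and \eqref{positivity} into \eqref{Q-memory} gives
\begin{equation}\label{Q-lower}
Q(t)\ge Q(0)-M_0+\int_0^t\!\!\int|X|^{\ep-d}
\Big[c-C\Big(\frac{|X|^{2\gamma}}{t-\tau}\Big)^{\theta}\Big]w(X,\tau)\,dX\,d\tau .
\end{equation}

Next we average in time. Suppose that $1\le T<T^*$, and set
\[
N=\frac{d-\ep}{2\gamma},\qquad
\eta(t)=\frac NT\Big(1-\frac tT\Big)^{N-1},\qquad
\overline Q=\int_0^T\eta\,Q\,dt .
\]
(Time weights of this form are standard in the test function method
\cite{MP01}.) The function $\eta$ is a probability density on $(0,T)$. Writing
$\sigma=T-\tau$, we have
\[
\int_\tau^T\eta\,dt=\Big(\frac\sigma T\Big)^N,\qquad
\int_\tau^T\eta(t)(t-\tau)^{-\theta}\,dt=C_{N,\theta}\Big(\frac\sigma T\Big)^N\sigma^{-\theta}.
\]
Hence \eqref{Q-lower} implies, for some constants $c_2,C_2>0$,
\begin{equation}\label{Qbar}
\overline Q\ge Q(0)-M_0+\int_0^T\Big(\frac\sigma T\Big)^N\!\int|X|^{\ep-d}
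\Big[2c_2-C_2\Big(\frac{|X|^{2\gamma}}\sigma\Big)^\theta\Big]w(X,\tau)\,dX\,d\tau .
\end{equation}

Let $b=(c_2/C_2)^{1/\theta}$ and $\sigma_0=\rho^{2\gamma}/b$. We claim that for
$0<|X|\le\rho$,
\begin{equation}\label{pointwise}
C_2|X|^{\ep-d}\Big(\frac{|X|^{2\gamma}}\sigma\Big)^\theta
\le c_2|X|^{\ep-d}+C\sigma^{-N}\mathbf 1_{\{\sigma\le\sigma_0\}} .
\end{equation}
If $|X|^{2\gamma}\le b\sigma$, the first term on the right suffices. Otherwise
$\sigma\le\sigma_0$, and since $\ep<d'$ the left side is
\[
C_2|X|^{\ep-d'}\sigma^{-\theta}
\le C_2(b\sigma)^{(\ep-d')/(2\gamma)}\sigma^{-\theta}=C\sigma^{-N}.
\]
This proves the claim.

By \eqref{energy}, the last term of \eqref{pointwise} contributes at most
$C\sigma_0T^{-N}E_0\le CE_0$ to \eqref{Qbar}. Let $M=M_0+CE_0$. Then
\eqref{Qbar}, \eqref{pointwise} and \eqref{jensen} give
\[
\overline Q\ge Q(0)-M+c\int_0^T\Big(1-\frac\tau T\Big)^Ne^{Q(\tau)}\,d\tau .
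\]
We apply Jensen's inequality again, now for the measure $\eta\,d\tau$. As
$\int_0^T\eta\log(1-\tau/T)\,d\tau=-1/N$, we get
\[
\int_0^T\Big(1-\frac\tau T\Big)^Ne^{Q}\,d\tau
=\frac TN\int_0^T\eta\,e^{Q+\log(1-\tau/T)}\,d\tau
\ge\frac TN\,e^{\overline Q-1/N}.
\]
The real number $y=\overline Q-Q(0)+M$ therefore satisfies
\[
y\ge c\,T\,e^{Q(0)-M}\,e^{y}.
\]
Since $ye^{-y}\le1$, it follows that $T\le Ce^{M-Q(0)}$. This holds whenever
$1\le T<T^*$, which proves \eqref{T-visc}.
\end{proof}

With Proposition \ref{prop-local}, this completes the proof of Theorem
\ref{thm-main}(i).

\begin{remark}
For small data both lifespan bounds have the correct order. Let $\psi_0=0$ and
$u_0=aU$, where $U$ is a fixed $\kappa$-conical function and $0<a\le1$. If
$\nu=0$, rescaling time shows that $T^*$ is a constant multiple of $a^{-1}$. If
$\nu>0$, then \eqref{T-visc} gives $T^*\le Ca^{-2}$. Conversely, by Lemma
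\ref{lem-kernel}(a),(b), the kernel of $(1-S(t))R_\gamma$ is bounded by
$C|X|^{-d}$, which is locally integrable. So \eqref{u-formula} and
\eqref{memory} imply
\[
\|w(t)\|_{L^\infty}\le a^2\|U\|_{L^\infty}^2\exp\Big(C\int_0^t\|w\|_{L^\infty}\,d\tau\Big).
\]
Hence $w$ stays bounded for $t\le ca^{-2}$, and $ca^{-2}\le T^*\le Ca^{-2}$.
\end{remark}

\section{Density of the data that blow up}

The support condition in Theorem \ref{thm-main} is less restrictive than it
looks, because every compact set lies in a cone whose vertex is far enough away
on the axis.

\begin{theorem}\label{thm-dense}
Let $n\ge2$ and $2\gamma<n-1$, the inviscid case included.
\begin{itemize}
\item[(i)] The set of data with $T^*<\infty$ is dense in $\Sch\times\Sch$.
\item[(ii)] Let $g:[0,\infty)\to(0,\infty)$ be continuous. For a dense
$G_\delta$ set of data in $\Sch\times\Sch$, either $T^*<\infty$, or
$T^*=\infty$ and $\limsup_{t\to\infty}\|u(t)\|_{L^\infty}/g(t)=\infty$.
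\end{itemize}
Both statements also hold within the class of data that are radial in $\Bx$.
\end{theorem}

\begin{proof}
It suffices to approximate data $u_0,\psi_0\in C_c^\infty$. Fix $\kappa>0$ with
$\kappa^2<n-1-2\gamma$, and let $U$ be given by \eqref{example} with $a=1$.
Choose $X_0=(0,z_0)$ with $z_0$ so large that $u_0$ is supported in $X_0+\Ck$
and both $u_0$ and $\psi_0$ vanish near $X_0$. For $a\ne0$, the pair
\[
\big(u_0+aU(\cdot-X_0),\ \psi_0\big)
\]
is a translate of data covered by Theorem \ref{thm-main}(i), so its solution
blows up. It converges to $(u_0,\psi_0)$ as $a\to0$, and it is radial in $\Bx$
if $(u_0,\psi_0)$ is. This proves (i).

For (ii), let $O_m$ be the set of data for which
$\|u(t)\|_{L^\infty}>m\,g(t)$ at some $t<T^*$. By Proposition
\ref{prop-local}, $O_m$ is open and contains all data with $T^*<\infty$. It is
therefore dense. By Baire's theorem, $\bigcap_mO_m$ is a dense $G_\delta$ set,
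and its elements have the stated property.
\end{proof}

\section{Global regularity above the threshold}

We now prove Theorem \ref{thm-main}(ii), together with a pointwise bound. There
is no smallness, symmetry or support assumption on the data.

\begin{theorem}\label{thm-global}
Let $\nu>0$, $2\gamma\ge n-1$ and $(n,\gamma)\ne(2,\frac12)$. For all
$u_0,\psi_0\in\Sch$ the solution of \eqref{model} is global and smooth, and
\begin{equation}\label{global-bound}
|u(X,t)|\le|u_0(X)|\exp\Big(Ct\,\|\widehat{v_0}\|_{L^1}
+CE_0\,\nu^{-\frac n{2\gamma}}\,t^{2-\frac n{2\gamma}}\Big),
\end{equation}
where $C$ depends only on $n$ and $\gamma$.
\end{theorem}

\begin{proof}
We have $4\gamma\ge2n-2\ge n$, and both inequalities are equalities only in the
excluded case. Hence $n/(2\gamma)<2$. For $t<T^*$, integration of \eqref{mild}
in time gives
\[
\int_0^tv\,d\tau=\int_0^tS(\tau)v_0\,d\tau+\int_0^tK_{t-\tau}*w(\tau)\,d\tau ,
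\]
with $K_t$ as in Lemma \ref{lem-kernel}(c). The first term is at most
$Ct\|\widehat{v_0}\|_{L^1}$. Since $w\ge0$, the upper bound on $K_t$ is enough
to estimate the second term from above. Using \eqref{energy}, we get
\[
\int_0^tK_{t-\tau}*w(\tau)\,d\tau
\le CE_0\,\nu^{-\frac n{2\gamma}}\int_0^t(t-\tau)^{1-\frac n{2\gamma}}\,d\tau
\le CE_0\,\nu^{-\frac n{2\gamma}}\,t^{2-\frac n{2\gamma}} .
\]
Now \eqref{u-formula} yields \eqref{global-bound} on $[0,T^*)$. Thus $u$ is
bounded on bounded time intervals, and Proposition \ref{prop-local} shows that
$T^*=\infty$.
\end{proof}

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A. Proof of Lemma \ref{lem-kernel}}

Let $G_s(X)=(4\pi s)^{-n/2}e^{-|X|^2/(4s)}$ be the heat kernel. Then
\begin{equation}\label{Gzz}
\p_z^2G_s=\frac{z^2/2-s}{2s^2}\,G_s,\qquad
|\p_z^2G_s|\le Cs^{-1-n/2}e^{-|X|^2/(8s)} .
\end{equation}

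\medskip\noindent\textbf{Proof of (a).}
For $f\in C_c^\infty$ the function $|\xi|^{-2\gamma}\hat f$ is integrable, so
$R_\gamma f$ is bounded. From
$\Gamma(1+\gamma)|\xi|^{-2-2\gamma}=\int_0^\infty s^\gamma e^{-s|\xi|^2}ds$ we
obtain
\[
R_\gamma f=\frac1{\Gamma(1+\gamma)}\int_0^\infty s^\gamma\,(\p_z^2G_s)*f\,ds .
\]
By \eqref{Gzz}, $\int_0^\infty s^\gamma|\p_z^2G_s|\,ds\le C|X|^{-d}$. We may
therefore exchange the integrals outside the support of $f$, and everywhere if
$\gamma>0$. Applying the formula
$\int_0^\infty s^{-p-1}e^{-|X|^2/(4s)}ds=\Gamma(p)(4/|X|^2)^p$ with $p=d/2+1$
and $p=d/2$, we find
\begin{equation}\label{k-formula}
\int_0^\infty s^\gamma\,\p_z^2G_s\,ds
=\frac{2^{d-1}\Gamma(d/2)}{(4\pi)^{n/2}}\,\frac1{|X|^{d}}\Big(\frac{d\,z^2}{|X|^2}-1\Big).
\end{equation}
This gives \eqref{kgamma}.

\medskip\noindent\textbf{Proof of (b).}
By scaling we may assume $\nu t=1$. The symbol
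$m(\xi)=-\xi_z^2|\xi|^{-2-2\gamma}e^{-|\xi|^{2\gamma}}$ is integrable, so the
kernel is bounded. Also $|\p^\alpha m|\le C_\alpha|\xi|^{-2\gamma-|\alpha|}$.
Decompose $m$ smoothly into pieces supported in $|\xi|\sim2^j$,
$j\in\mathbb Z$. Integration by parts bounds the kernel of the $j$th piece by
$C2^{jd}(1+2^j|X|)^{-n}$. Since $0<d<n$, the sum over $j$ is at most
$C|X|^{-d}$.

\medskip\noindent\textbf{Proof of (c).}
The operator has symbol $t\,m_1(\ell\xi)$, where $\ell=(\nu t)^{1/(2\gamma)}$
and
\[
m_1(\xi)=-\frac{\xi_z^2}{|\xi|^2}\,\frac{1-e^{-|\xi|^{2\gamma}}}{|\xi|^{2\gamma}} .
\]
It is enough to show that the kernel of $m_1$ lies in $L^1+L^\infty$ and is
bounded from above. We compare it with
\[
H=\frac1{\Gamma(1+\gamma)}\int_0^1s^\gamma\,\p_z^2G_s\,ds .
\]
This function is in $L^1$, because $\|\p_z^2G_s\|_{L^1}=C/s$ and $\gamma>0$.
Both $m_1$ and $\widehat H$ are bounded. For $|\xi|\ge1$, each differs from
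$-\xi_z^2|\xi|^{-2-2\gamma}$ by
$O(e^{-|\xi|^{2\gamma}}+e^{-|\xi|^2/2})$. So $m_1-\widehat H$ is integrable and
has a bounded kernel. It remains to prove that $H\le C$.

Let $X\ne0$ and $s_0=z^2/2$. If $s_0\ge1$, then $|X|^2\ge2$, and \eqref{Gzz}
gives $|H(X)|\le C$. Suppose that $s_0<1$. Put $\gamma_0=(n-1)/2$ and
$p=\gamma-\gamma_0\ge0$. By \eqref{Gzz}, $\p_z^2G_s(X)$ has the sign of
$s_0-s$. Hence $s^p\,\p_z^2G_s\le s_0^p\,\p_z^2G_s$ for all $s>0$, with the
convention $0^0=1$. Moreover, \eqref{k-formula} with exponent $\gamma_0$, for
which $d=1$, shows that $\int_0^\infty s^{\gamma_0}\p_z^2G_s\,ds\le0$. Therefore
\[
\int_0^1s^\gamma\,\p_z^2G_s\,ds
\le s_0^p\int_0^1s^{\gamma_0}\,\p_z^2G_s\,ds
\le-s_0^p\int_1^\infty s^{\gamma_0}\,\p_z^2G_s\,ds
\le C\int_1^\infty s^{-3/2}\,ds .
\]
Thus $H\le C$, and Lemma \ref{lem-kernel} is proved.\hfill$\Box$

\end{document}
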